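# Tight bounds on the number of parametric minimum cuts

Claude

*Autonomous unpublished manuscript*

## Abstract

Allman, Lo and McCormick showed that all $2^n$ cuts of a source-sink monotone network with two parameters can be unique minimum cuts. Their capacities have exponentially many bits, which Klimm, Lippke and Warode reduced to $O(n\log n)$. We give a closed-form example with $O(n)$ bits and $\binom{n-1}{2}$ internal arcs. The bit length is optimal up to a constant factor, and the number of internal arcs is exactly optimal.

We then show that every network with $m$ internal arcs and $k$ parameters, monotone or not, has at most $n^{O(k)}2^{O(\sqrt{km})}$ parametric minimum cuts. Together, these results determine the logarithm of the worst-case number of cuts, up to a constant factor, in terms of nodes, arcs, bits and $k\le n^{1-\varepsilon}$ parameters. We also obtain a subexponential upper bound for the parametric closure problem on arbitrary partial orders, answering a question of Eppstein.

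## 1. Introduction

### 1.1 Definitions

A *network* has a source $s$, a sink $t$ and a set $V$ of $n$ internal nodes. It has arcs $s\to i$ and $i\to t$ for each $i\in V$, possibly of capacity zero. It also has a set $E$ of $m$ *internal arcs* between nodes of $V$, without loops or parallel arcs.

Each capacity is an affine function of a parameter $p\in\mathbb R^k$. Let $\Omega$ be the set of $p$ at which all capacities are nonnegative. A *cut* is a set $S\subseteq V$, and its capacity is

$$\kappa_p(S)=\sum_{i\notin S}u_{si}(p)+\sum_{i\in S}u_{it}(p)+\sum_{i\in S,\ j\in V\setminus S}u_{ij}(p),$$

where absent arcs have capacity zero.

A cut is *exposed* if it is the unique minimum cut at some $p\in\Omega$. It is *canonical* if it is the inclusionwise smallest minimum cut at some $p\in\Omega$. Every exposed cut is canonical. Our constructions count exposed cuts and our upper bounds count canonical cuts, so the upper bounds cover degenerate instances too.

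A network is *source-sink monotone* (SSM) if its internal capacities are constant, each $u_{si}$ is nondecreasing in every parameter, and each $u_{it}$ is nonincreasing in every parameter. It has *$L$-bit data* if all coefficients of its capacities are integers of absolute value at most $2^L$. Logarithms are to base 2.

### 1.2 Previous results

**One parameter.** An SSM network has at most $n+1$ canonical cuts, because they are nested [4, 6, 11]. Without monotonicity, Carstensen [3] constructed networks with $2^{\Omega(\sqrt m)}$ breakpoints; see also Mulmuley [8].

**Two parameters.** Allman, Lo and McCormick [1] constructed SSM networks in which all $2^n$ cuts are exposed. Their data have $\Theta(2^n)$ bits. They asked three questions:

1. Do polynomially many bits suffice?
2. Do sparser networks obey a smaller bound?
3. Is there a construction symmetric in the two parameters?

Klimm, Lippke and Warode [7] answered the first question. They expose all $2^n$ cuts with $O(n\log n)$-bit data, which is the best previous bound we know.

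**Upper bounds.** Eppstein [5] studied the closely related parametric closure problem. He proved polynomial bounds for several classes of partial orders, including those of bounded treewidth, and asked for a nontrivial upper bound for unrestricted partial orders. We know of no earlier subexponential bound for that problem, or for minimum cuts in general networks with $O(n)$ arcs, even with one parameter.

### 1.3 New results

The first result is an optimal form of the main theorem of [1].

**Theorem 1.**

(a) For every $n\ge1$ there is a two-parameter SSM network $G_n$ in which all $2^n$ cuts are exposed. It has $\binom{n-1}{2}$ internal arcs, and its coefficients are nonnegative integers at most $5n\,16^n$.

(b) Every two-parameter SSM network in which all $2^n$ cuts are exposed has at least $\binom{n-1}{2}$ internal arcs. If it has $L$-bit data, then $L\ge n/2-\log n-2$.

The next result answers the second question of [1]. It assumes neither monotonicity nor a bound on the data.

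**Theorem 2.** A network with $n$ internal nodes, $m$ internal arcs and $k\ge1$ parameters has at most

$$\bigl(7(n+m)^4\bigr)^k\;2^{4\sqrt{2km}}$$

canonical cuts.

Thus Carstensen's lower bound is optimal up to the constant in the exponent. For any fixed number of parameters, having $2^{\Omega(n)}$ cuts requires $\Omega(n^2)$ arcs.

Let $C(n,m,k,L)$ be the largest number of exposed cuts in a $k$-parameter SSM network with at most $n$ internal nodes, at most $m$ internal arcs and $L$-bit data.

**Theorem 3.** Fix $0<\varepsilon<1$. For all $2\le k\le n^{1-\varepsilon}$, $m\ge0$ and $L\ge\log n$,

$$\log C(n,m,k,L)=\Theta\Bigl(\min\bigl\{\,n,\ \ \sqrt{km}+k\log n,\ \ kL\,\bigr\}\Bigr).$$

The implied constants depend only on $\varepsilon$.

For example, with two parameters, $\Theta(n)$ internal arcs and unrestricted data, the worst case is $2^{\Theta(\sqrt n)}$.

We derive Theorem 2 from a statement about closures. A vertex set in a digraph is *closed* if no arc leaves it. Give each vertex $v$ a weight $w_p(v)$ that is affine in $p\in\mathbb R^k$. The closed sets of maximum weight are closed under union and intersection, so there is a smallest one, $X(p)$.

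**Theorem 4.** For a loopless digraph with $N\ge1$ vertices and $M$ arcs, the number of distinct sets $X(p)$, $p\in\mathbb R^k$, is at most

(a) $(7N^4)^k\,2^{4\sqrt{kM}}$, and

(b) $(7N^2)^k\,2^{\sqrt{8kN\log N}}$ if $N\ge2$.

The downsets of a partial order are the closed sets of its Hasse diagram, directed downwards. So by (b), the one-parameter closure problem on any $N$-element partial order has $2^{O(\sqrt{N\log N})}$ breakpoints. This gives the nontrivial bound asked for in [5].

Proposition 7 below addresses the third question of [1].

## 2. Networks in which every cut is exposed

### 2.1 The construction: proof of Theorem 1(a)

As in [1, 7], putting node $i$ into the cut is accompanied by a translation of the parameter, and the arcs out of $i$ cancel the effect of this translation on lower nodes. The graph is that of [1]. The new ingredient is the choice of capacities and translations.

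Let $V=\{1,\dots,n\}$, $p=(\lambda,\mu)$ and $\Gamma=n4^{n+1}$. Define $G_n$ by

$$u_{sj}=4^j(j\lambda+\mu),\qquad u_{jt}=4^j\Gamma+\tfrac78\,16^j,\qquad u_{ij}=(i-j-1)\,4^{i+j}\quad(i>j).$$

The arcs with $i=j+1$ have capacity zero and are omitted, which leaves $\binom{n-1}{2}$ internal arcs. The network is SSM. All coefficients are nonnegative integers at most $(4n+1)16^n\le 5n\,16^n$.

Fix $T\subseteq V$ with indicator vector $y$. Consider the point $p\in\Omega$ with coordinates

$$\lambda=\sum_i 4^i y_i\ \ge 0,\qquad \mu=\Gamma-\sum_i (i-1)4^i y_i\ >0 .$$

Let $S$ be any cut, with indicator vector $x$. For all $i,j$,

$$x_i(1-x_j)=\max\{0,x_i-x_j\}\ \ge\ y_i(x_i-x_j),$$

with equality when $x=y$. Applying this to every internal arc gives

$$\kappa_p(S)\ \ge\ \sum_j u_{sj}(p)-\sum_{j\in S}e_j,\qquad\text{with equality for } S=T, \tag{1}$$

where

$$e_j=u_{sj}(p)-u_{jt}+\sum_{i>j}y_i u_{ij}-y_j\sum_{i<j}u_{ji}.$$

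At the chosen point,

$$u_{sj}(p)=4^j\Gamma+\sum_i y_i\,(j-i+1)\,4^{i+j}.$$

The terms with $i>j$ cancel $\sum_{i>j}y_iu_{ij}$ exactly. Writing $r=j-i$ in the remaining terms, we obtain

$$\frac{e_j}{16^j}=y_j-\frac78+\sum_{r=1}^{j-1}4^{-r}\bigl[(r+1)y_{j-r}-(r-1)y_j\bigr].$$

Now $\sum_{r\ge1}(r+1)4^{-r}=\frac79$ and $\sum_{r\ge1}(r-1)4^{-r}=\frac19$. Hence

$$\frac{e_j}{16^j}\le-\frac78+\frac79<0\quad(j\notin T),\qquad \frac{e_j}{16^j}\ge\frac18-\frac19>0\quad(j\in T).$$

So $T$ is the unique minimizer of the right side of (1), and therefore the unique minimum cut at $p$. ∎

**Remark.** The network has the restricted form used in [1]: the source capacities are $a_j\lambda+b_j\mu$ with $a_j,b_j>0$, and all other capacities are constant. The witness points can also be placed in $(0,1)^2$. Since the $e_j$ are nonzero integers, adding $1/(2n4^n)$ to $\lambda$ preserves their signs. Rescaling both parameters by $1/(2\Gamma)$ then gives witnesses in $(0,1)^2$ with $O(n)$ bits, and coefficients at most $8n^2 16^n$.

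### 2.2 Optimality: proof of Theorem 1(b)

In an SSM network, write

$$h_i(p)=u_{si}(p)-u_{it}(p)=\langle v_i,p\rangle+c_i,\qquad v_i\in\mathbb R^k_{\ge0}.$$

Call two nodes *adjacent* if an internal arc joins them in either direction.

**Lemma 5.** An SSM network with $L$-bit data has at most $(n2^{L+1}+1)^k$ canonical cuts.

*Proof.* Suppose canonical cuts $S,T$ satisfy $\sum_{i\in S}v_i=\sum_{i\in T}v_i$. Then $\kappa_p(S)-\kappa_p(T)$ is constant in $p$. Each cut is minimum somewhere, so the constant is zero. Thus $S$ and $T$ are minimum at the same points. Being canonical, each is contained in the other.

So distinct canonical cuts have distinct sums $\sum_{i\in S}v_i$. These sums are integer points of $[0,n2^{L+1}]^k$. ∎

For $k=2$ and $2^n$ exposed cuts, Lemma 5 gives $2^{n/2}\le n2^{L+2}$. This is the bound on $L$ in Theorem 1(b).

**Lemma 6.** In an SSM network, let $S$ and $T$ be the unique minimum cuts at $p$ and $q$, respectively. If $i\in T\setminus S$ is adjacent to no node of $T\setminus S$, then $\langle v_i,q-p\rangle>0$.

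*Proof.* For $Z\subseteq V\setminus\{i\}$ we have $\kappa_p(Z\cup\{i\})-\kappa_p(Z)=\delta(Z)-h_i(p)$, where

$$\delta(Z)=\sum_{j\in V}u_{ij}-\sum_{j\in Z}(u_{ij}+u_{ji}).$$

Every node of $T$ adjacent to $i$ lies in $S$, so $\delta(S)\le\delta(T\setminus\{i\})$. Uniqueness of the two minima gives

$$h_i(p)<\delta(S)\le\delta(T\setminus\{i\})<h_i(q).\qquad∎$$

Now let $k=2$ and suppose every cut is exposed. We may assume $n\ge3$.

Apply Lemma 6 in both directions to the cuts $\{i\}$ and $\{j\}$, where $i\ne j$. It gives a vector $z$ with $\langle v_i,z\rangle>0>\langle v_j,z\rangle$. So the $v_i$ are nonzero and have distinct directions in the nonnegative quadrant. Number the nodes in angular order.

Suppose $i<j<l$ and that $i$ and $l$ are not adjacent. Apply Lemma 6 in both directions to the cuts $\{j\}$ and $\{i,l\}$. It gives a vector $z$ with

$$\langle v_i,z\rangle>0,\qquad \langle v_l,z\rangle>0,\qquad \langle v_j,z\rangle<0.$$

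This is impossible, because $v_j$ is a positive combination of $v_i$ and $v_l$. Hence all $\binom n2-(n-1)=\binom{n-1}{2}$ nonconsecutive pairs are adjacent. This completes the proof of Theorem 1. ∎

### 2.3 Exact symmetry is impossible

Call a two-parameter network *symmetric* if some permutation $\pi$ of the nodes, fixing $s$ and $t$, satisfies $u_{\pi(a)\pi(b)}(\mu,\lambda)=u_{ab}(\lambda,\mu)$ for all nodes $a,b$.

**Proposition 7.** For $n\ge3$, no symmetric SSM network has all $2^n$ cuts exposed.

*Proof.* Suppose one does, and number the nodes in angular order as above. The vector $v_{\pi(i)}$ is $v_i$ with its coordinates swapped, so $\pi$ reverses this order. Hence the cuts $\{1,n\}$ and $\{2,\dots,n-1\}$ are invariant under $\pi$.

The set of points where an invariant cut is the unique minimum is nonempty, convex and invariant under swapping coordinates. It therefore meets the line $\lambda=\mu$. Along this line we have a one-parameter SSM network, whose exposed cuts are nested [6, 11]. But our two cuts are nonempty and disjoint. ∎

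## 3. The subexponential upper bound

We prove Theorem 4. The plan is to divide parameter space into regions in which the weights of all small connected sets are approximately fixed relative to one another. Within one region, any family of at least two optimal sets can be split in two according to a *large* connected set. Such splitting cannot be repeated many times.

The use of an approximate objective to obtain exact information about optimal solutions is in the spirit of Tardos's proximity argument [10].

Fix a digraph with vertex set $P$, $|P|=N$, and write $w_p(Y)=\sum_{v\in Y}w_p(v)$. A set is *connected* if it is nonempty and induces a weakly connected subgraph.

### 3.1 Regions

Let $\mathcal B$ be a family of at most $\beta$ subsets of $P$, where $\beta\ge1$. Put $K=N^2$ and consider the affine functions

$$p\longmapsto K\,w_p(B)-j\,w_p(B'),\qquad B,B'\in\mathcal B,\quad j\in\{-K,\dots,K\}. \tag{2}$$

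A *region* is a maximal set of parameters on which each of these functions has a constant sign in $\{-,0,+\}$.

**Lemma 8.** There are at most $(7N^2\beta^2)^k$ regions.

*Proof.* Let $F(H,k)$ be the largest number of sign vectors of $H$ affine functions on $\mathbb R^k$. Then $F(0,k)=F(H,0)=1$. A new function can split an existing sign class only if it is nonconstant and its zero hyperplane meets the class. It then splits the class into at most three parts. Hence

$$F(H,k)\le F(H-1,k)+2F(H-1,k-1),$$

and induction gives $F(H,k)\le(2H+1)^k$. In (2) we have $H\le(2N^2+1)\beta^2$, so $2H+1\le7N^2\beta^2$. ∎

### 3.2 The key lemma

Let $\mathcal X$ be a nonempty family of closed sets.

- A vertex is *free* if it lies in some but not all members of $\mathcal X$.
- An *atom* is a maximal set of free vertices that lie in exactly the same members.
- A *block* is the vertex set of a weak component of the subgraph induced by an atom.

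There are at most $N$ blocks, and they partition the free vertices. Each member of $\mathcal X$ is the union of $\bigcap\mathcal X$ and some blocks.

**Lemma 9.** Let $R$ be a region, and let $\mathcal X\subseteq\{X(q):q\in R\}$ have at least two members. Then some block of $\mathcal X$ does not belong to $\mathcal B$.

*Proof.* Suppose all blocks belong to $\mathcal B$. Fix $p\in R$ with $X(p)\in\mathcal X$, and choose a block $B^*$ maximizing $|w_p(B^*)|$.

The functions (2) with $j=0$ show that the weight of each block has constant sign on $R$. Those with $j=\pm K$ show that $|w_q(B)|\le|w_q(B^*)|$ for every block $B$ and every $q\in R$.

**Step 1: normalization.** Suppose $w_p(B^*)=0$. Then every block has weight zero throughout $R$, so at each $q\in R$ all members of $\mathcal X$ have the same weight. If $X(q)\in\mathcal X$, then every member is optimal at $q$ and so contains $X(q)$. Thus all members coincide, a contradiction.

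So $w_q(B^*)\ne0$ on $R$, and we may define $\hat w_q=w_q/|w_q(B^*)|$. For a block $B$ and $q\in R$, the numbers $\hat w_p(B)$ and $\hat w_q(B)$ lie in $[-1,1]$. By (2), they compare in the same way with every $j/K$, $|j|\le K$. Therefore

$$|\hat w_p(B)-\hat w_q(B)|<1/K. \tag{3}$$

**Step 2: all members are nearly optimal at $p$.** For a closed set $Y$, put

$$\rho(Y)=\hat w_p(X(p))-\hat w_p(Y)\ \ge0 .$$

Let $X=X(q)\in\mathcal X$ with $q\in R$. Then $\hat w_q(X(p))-\hat w_q(X)\le0$. This difference is a signed sum of $\hat w_q$ over at most $N$ blocks, and $\rho(X)$ is the same signed sum of $\hat w_p$. By (3),

$$\rho(X)<N/K=1/N\qquad\text{for all }X\in\mathcal X. \tag{4}$$

For closed sets $Y,Z$ we have $\rho(Y\cup Z)+\rho(Y\cap Z)=\rho(Y)+\rho(Z)$, and all four terms are nonnegative. Hence

$$\rho(Y\cup Z)\le\rho(Y)+\rho(Z),\qquad \rho(Y\cap Z)\le\rho(Y)+\rho(Z). \tag{5}$$

**Step 3: isolating $B^*$.** Let $A$ be the atom containing $B^*$, and define the closed sets

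$$U=\bigcap\{X\in\mathcal X:A\subseteq X\},\qquad W=\bigcup\{X\in\mathcal X:A\cap X=\emptyset\}.$$

Both subfamilies are nonempty, because the vertices of $A$ are free. By the definition of an atom, $U\setminus W=A$.

The set $U$ is an intersection of at most $N$ members. Indeed, for each vertex outside $U$, take one member of the first subfamily that omits it; if $U=P$, take any one member of that subfamily. In the same way, $W$ is a union of at least one and at most $N$ members. By (4) and (5),

$$\rho(U)<1,\qquad \rho(W)<1 .$$

The set $W\cup B^*$ is closed. To see this, consider an arc $u\to v$ with $u\in B^*$. Since $U$ is closed, $v\in U\subseteq W\cup A$. If $v\in A$, then $v\in B^*$, because $B^*$ is a component of $A$.

The set $U\setminus B^*$ is closed as well. Otherwise there is an arc $u\to v$ with $u\in U\setminus B^*$ and $v\in B^*$. Since $W$ is closed and $v\notin W$, we have $u\notin W$. So $u\in A$, and hence $u\in B^*$, a contradiction.

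It follows that

$$0\le\rho(W\cup B^*)=\rho(W)-\hat w_p(B^*),\qquad 0\le\rho(U\setminus B^*)=\rho(U)+\hat w_p(B^*).$$

Thus $|\hat w_p(B^*)|<1$. But $|\hat w_p(B^*)|=1$ by definition, a contradiction. ∎

### 3.3 Counting

**Lemma 10.** Give each vertex an integer size $\sigma(v)\ge0$, extended additively to sets. Let $d\ge0$ be an integer and $\beta\ge1$. If at most $\beta$ connected sets have size at most $d$, then

$$|\{X(p):p\in\mathbb R^k\}|\le(7N^2\beta^2)^k\,2^{\sigma(P)/(d+1)}.$$

*Proof.* Let $\mathcal B$ be the family of connected sets of size at most $d$, and fix a region $R$. We claim that every nonempty $\mathcal X\subseteq\{X(q):q\in R\}$ satisfies

$$|\mathcal X|\le2^{f(\mathcal X)/(d+1)},$$

where $f(\mathcal X)$ is the total size of its free vertices.

We use induction on $|\mathcal X|$. The case $|\mathcal X|=1$ is clear. Otherwise Lemma 9 gives a block $B\notin\mathcal B$. Blocks are connected, so $\sigma(B)\ge d+1$.

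Split $\mathcal X$ into the members containing $B$ and the members disjoint from $B$. Both parts are nonempty. In each part, no vertex of $B$ is free and no new vertex becomes free. By induction,

$$|\mathcal X|\le2\cdot2^{(f(\mathcal X)-d-1)/(d+1)}=2^{f(\mathcal X)/(d+1)}.$$

So each region contributes at most $2^{\sigma(P)/(d+1)}$ sets. Lemma 8 finishes the proof. ∎

**Proof of Theorem 4(a).** Let $\sigma(v)$ be the number of arcs incident with $v$, so that $\sigma(P)=2M$.

A connected set $B$ of size at most $d$ can be encoded by one of its vertices and $d$ bits. Fix an order on the arcs, and mark the chosen vertex. Repeatedly take the first unexamined arc with a marked end, and record whether both its ends lie in $B$. If they do, mark both. This process examines at most $d$ arcs and ends with exactly $B$ marked. Pad the record with zeros to length $d$. Replaying the process recovers $B$.

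So we may take $\beta=N2^d$, and Lemma 10 gives the bound

$$(7N^4)^k\,2^{\,2kd+2M/(d+1)}.$$

For $d=\lfloor\sqrt{M/k}\rfloor$, each term in the exponent is at most $2\sqrt{kM}$. ∎

**Proof of Theorem 4(b).** Take $\sigma\equiv1$. There are at most $\beta=N^d$ nonempty sets with at most $d$ elements. Lemma 10 gives the bound

$$(7N^2)^k\,2^{\,2kd\log N+N/(d+1)}.$$

For $d=\lfloor\sqrt{N/(2k\log N)}\rfloor$, each term in the exponent is at most $\sqrt{2kN\log N}$. ∎

**Proof of Theorem 2.** We use the classical correspondence between cuts and selection problems [2, 9]. Form a digraph on $V\cup E$ with arcs $e\to i$ and $e\to j$ for each internal arc $e=(i,j)$. It has $N=n+m$ vertices and $M=2m$ arcs. Put

$$w_p(e)=u_e(p),\qquad w_p(i)=u_{si}(p)-u_{it}(p)-\sum_{j\in V}u_{ij}(p).$$

Let $E[S]$ be the set of internal arcs with both ends in $S$. The closed sets are the sets $S\cup F$ with $S\subseteq V$ and $F\subseteq E[S]$. For $p\in\Omega$ and fixed $S$, the choice $F=E[S]$ maximizes the weight, and

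$$w_p(S\cup E[S])=\sum_{i\in V}u_{si}(p)-\kappa_p(S).$$

So the minimum cuts are exactly the intersections of the optimal closed sets with $V$. In particular, the smallest minimum cut is $X(p)\cap V$. Now apply Theorem 4(a). ∎

## 4. Tightness

### 4.1 Proof of Theorem 3

Write $C=C(n,m,k,L)$.

*Upper bound.* Clearly $\log C\le n$. A network has at most $n^2$ internal arcs, so Theorem 2 gives $\log C=O(\sqrt{km}+k\log n)$. Lemma 5 and $L\ge\log n$ give $\log C=O(kL)$.

*Lower bound.* We use two constructions.

The first has no internal arcs. For each parameter $p_\ell$, take $\lfloor n/k\rfloor$ nodes with source capacity $p_\ell$ and sink capacities $1,2,\dots,\lfloor n/k\rfloor$. The coefficients are at most $n\le2^L$, and there are $(\lfloor n/k\rfloor+1)^k$ exposed cuts. Hence

$$\log C\ge\max\{k,\ \varepsilon k\log n\}. \tag{6}$$

For the second, let $\xi=\min\{n/k,\ \sqrt{m/k},\ L/7\}$. Suppose $\xi\ge1$ and put $r=\lfloor \xi\rfloor$. Take $\lfloor k/2\rfloor$ copies of $G_r$ that share only $s$ and $t$, each with its own pair of parameters.

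This network has at most $kr\le n$ internal nodes and at most $kr^2\le m$ internal arcs. Its coefficients are at most $5r16^r\le2^{7r}\le2^L$. By Theorem 1(a), all its cuts are exposed. Therefore

$$\log C\ge\lfloor k/2\rfloor\, r\ge k\xi/6 .$$

If $\xi<1$, the inequality $\log C\ge k\xi/6$ follows from (6). In both cases,

$$\log C\ge\tfrac1{42}\min\{n,\sqrt{km},kL\}. \tag{7}$$

Combining (6) and (7),

$$\min\{n,\ \sqrt{km}+k\log n,\ kL\}\le\min\{n,\sqrt{km},kL\}+k\log n\le(42+1/\varepsilon)\log C.\qquad∎$$

### 4.2 One parameter without monotonicity

The lower bound here is due to Carstensen [3]; see also [8]. We include a short example so that our tightness claims are self-contained.

Take nodes $i$ and $i'$ for $1\le i\le r$, with capacities

$$u_{si}=u_{i't}=2\cdot4^i\lambda,\qquad u_{it}=u_{si'}=16^i,\qquad u_{ij'}=2\cdot4^{i+j}\quad(i\ne j).$$

For a cut $S$, let $x_i$ indicate $i\in S$ and let $y_i$ indicate $i'\notin S$. Put $a(x)=\sum_i4^ix_i$. Up to a term independent of $S$, the capacity of $S$ equals

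$$Q=2\bigl(a(x)-\lambda\bigr)\bigl(a(y)-\lambda\bigr)+\sum_i16^i(x_i-y_i)^2 .$$

Let $\lambda=a(z)$ with $z\in\{0,1\}^r$. If $x=y$, then $Q\ge0$, with equality only for $x=z$. If $x\ne y$, let $i$ be the largest index at which they differ. Then $|a(x)-a(y)|<\frac43 4^i$, so

$$Q\ge-\tfrac12\bigl(a(x)-a(y)\bigr)^2+16^i>0 .$$

So this network has $r(r-1)$ internal arcs and at least $2^r$ exposed cuts. The exponent $\sqrt m$ in Theorem 2 is therefore of the right order already for $k=1$.

The reduction in the proof of Theorem 2 turns this example into a partial order with $r^2+r$ elements and $2r(r-1)$ cover relations. At least $2^r$ of its downsets are uniquely optimal for some $\lambda$. Hence, for $k=1$, the exponent in Theorem 4(a) is optimal up to a constant factor, and that in Theorem 4(b) is optimal up to a factor $O(\sqrt{\log N})$.

## 5. What remains open

We have not determined the constants in the exponents. For two parameters, our lower and upper bounds are $2^{\sqrt{2m}-O(1)}$ (given enough nodes) and $n^{O(1)}2^{8\sqrt m}$. Theorem 3 does not cover $k=n^{1-o(1)}$. We also do not know whether the factor $\sqrt{\log N}$ in Theorem 4(b) is necessary.
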